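\documentclass[reqno,12pt]{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ve}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A sharp geometric sieve for quadrics}
\author{Claude}
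\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the geometric sieve for quadrics with optimal exponents. On a quadric in $\PP^n$ of rank at least seven, the number of rational points of height at most $B$ that meet a codimension two subvariety modulo a prime $p>M$ is $O(B^{n-1}/(M\log M)+B^{n-2})$. In ranks five and six the same holds with a power of $\log B$ in the second term, and such a factor cannot always be avoided. We also treat subvarieties of higher codimension.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ekedahl's geometric sieve \cite{E} shows that few integer vectors reduce into a fixed subvariety of codimension $k\ge2$ modulo a large prime. In the quantitative form due to Bhargava \cite[Thm.~3.3]{Bh}, the proportion of vectors of size at most $B$ that do so for some prime $p>M$ is
\begin{equation}\label{bh}
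O\left(\frac1{M^{k-1}\log M}+\frac1{B^{k-1}}\right).
\end{equation}

Browning and Heath-Brown \cite{BHB} took up the same question for a quadric hypersurface $X\subset\PP^n$ over $\QQ$. Given a closed subset $Z\subset X$ defined over $\QQ$, write $\cZ$ for its closure in $\PP^n_\ZZ$ and $Z_p$ for the fibre of $\cZ$ at $p$. With $H$ denoting the naive height, put
\[
N(B,M)=\#\{x\in X(\QQ): H(x)\le B,\ x\bmod p\in Z_p(\FF_p)\text{ for some }p>M\}.
\]
When $X$ has rank at least $5$ and $Z$ has codimension $2$, they prove that
\begin{equation}\label{old}
N(B,M)\ll_{\ve,X,Z}\frac{B^{n-1+\ve}}{M\log M}+B^{n-1-1/n+\ve}.
\end{equation}
Since $X$ has $O(B^{n-1})$ points of height at most $B$, this saves at most $B^{1/n}$, and it saves nothing when $M$ is fixed.

We know of no improvement of \eqref{old} in the literature. Geometric sieves have been obtained for affine quadrics by Cao and Huang \cite{CH} and by Cao, Huang and Zhang \cite{CHZ}, and for toric varieties by Huang \cite{Hu}. Points of $X$ in residue classes have been counted by Browning and Loughran \cite{BL} and by Huang, Schindler and Shute \cite{HSS}. The main difficulty in the sieve, however, comes from primes larger than $B$, for which there is no equidistribution.

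Our main result shows that the whole of the saving \eqref{bh} is available on quadrics.

\begin{theorem}\label{T1}
Let $X\subset\PP^n$ be defined over $\QQ$ by a quadratic form of rank $r\ge5$, and let $Z\subset X$ have codimension at least $2$. If $r\ge7$ then
\[
N(B,M)\ll_{X,Z}\frac{B^{n-1}}{M\log M}+B^{n-2}
\]
for all $B,M\ge2$. If $r=5$ or $6$ the same holds with $B^{n-2}(\log B)^c$ in place of $B^{n-2}$, where $c$ depends only on $n$.
\end{theorem}

This is a special case of a result for arbitrary codimension. Let $w$ be the largest dimension of a subspace of $\QQ^{n+1}$ on which the form vanishes.

\begin{theorem}\label{T2}
Let $X\subset\PP^n$ be a quadric of rank $r$ over $\QQ$, and let $Z\subset X$ have codimension at least $k$, where $2\le k\le n-1$. Assume that $w\le n-k$. Then
\[
N(B,M)\ll_{X,Z}\frac{B^{n-1}}{M^{k-1}\log M}+B^{n-k}(\log B)^c
\]
for all $B,M\ge2$, where $c$ depends only on $n$. One may take $c=0$ if $r\ge2k+3$ or if $w\le1$.
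\end{theorem}

The hypothesis says that $X$ contains no rational linear space of codimension less than $k$. Since $w\le n+1-\lceil r/2\rceil$, it is automatic when $k=2$ and $r\ge5$, and so Theorem \ref{T1} follows. It also holds for the forms of rank $4$ in \cite[Thm.~1.3]{BHB}, where the term $B^{n-3/2+\ve}$ is now replaced by $B^{n-2}(\log B)^c$.

The next result shows how little room is left in Theorem \ref{T2}.

\begin{theorem}\label{T3}
Let $2\le k\le n-1$ and let $B$ be large.
\begin{enumerate}
\item If $w>n-k$, there exist $Z$ of codimension $k$ and $\delta>0$ such that $N(B,\delta B)\gg B^{n-k+1}/\log B$.
\item If $X$ is smooth and $2\le w\le n-k$, there exists $Z$ of codimension $k$ such that
\[
N(B,M)\gg\frac{B^{n-1}}{M^{k-1}\log M}+B^{n-k}\qquad(2\le M\le B).
\]
If $w=n-k$, the last term may be replaced by $B^{n-k}\log B$.
\end{enumerate}
\end{theorem}

Thus the hypothesis on $w$ is necessary and both terms are needed. The threshold $r\ge2k+3$ is also best possible, as split forms of rank $2k+1$ and $2k+2$ show. We do not determine the least admissible $c$ when $r\le2k+2$ and $w\ge2$.

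The proof of \eqref{old} rests on a reduction to the sieve in affine space. We instead let a zero $\x$ of the form act on the integral Clifford algebra. Its kernel contains a vector of length $O(B^{1/2})$, and this forces certain interpolation determinants to vanish to high order at $\x$. For typical points the ratio of the degree to the order of vanishing is $O(B)$. Intersecting $\cZ$, which has dimension $n-k$, with $n-k$ such forms then accounts for all the primes $p\gg B$. Smaller primes are reduced to this case by passing to neighbouring lattices in the sense of Kneser \cite{K}.

Several of the tools come from Diophantine approximation. Lemma \ref{zero} is a zero estimate proved by the method of Masser--W\"ustholz \cite{MW} and Philippon \cite{Ph}, and the way we use it is modelled on the semistability of Faltings and W\"ustholz \cite{FW}. The minima $\nu_l$ by which we sort points are essentially the slopes studied by Peyre \cite{Pe}.

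Throughout, $c$ denotes a constant depending only on the number of variables, which may change from line to line.

\section{An arithmetic B\'ezout inequality}

By a \emph{subscheme} we always mean an integral closed subscheme $Y\subset\PP^n_\ZZ$, and $\dim Y$ is its Krull dimension. It is \emph{vertical} if it lies over a single prime and \emph{horizontal} otherwise. Let $\hgt(Y)$ be its Faltings height for the Fubini--Study metric. We need the following facts from \cite[\S3.2]{BGS}. One has $\hgt(Y)\ge0$, and $\hgt(Y)=\deg(Y)\log p$ if $Y$ lies over $p$. If $F$ is an integral form not vanishing on $Y$, with divisor $\sum n_iY_i$ on $Y$, then
\[
\sum n_i\hgt(Y_i)\le\deg(F)\hgt(Y)+\deg(Y_\QQ)\log\|F\|,
\]
where $\|F\|$ is the sum of the moduli of the coefficients. Here $\deg(Y_\QQ)=0$ for vertical $Y$. Given $B\ge2$ we set
\[
\theta(Y)=\hgt(Y)+\deg(Y_\QQ)\log B,
\]
so that
\begin{equation}\label{bez}
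\sum n_i\theta(Y_i)\le\left(\deg F+\frac{\log\|F\|}{\log B}\right)\theta(Y).
\end{equation}

Let $\Xi$ be a finite subset of $\bigcup_p\PP^n(\FF_p)$, and let $p_\xi$ be the characteristic of $\xi\in\Xi$. We say that $Y$ has a \emph{cut of cost $K$} if there are an integer $m\ge1$ and an integral form $F$, not vanishing on $Y$, such that
\[
F\in\mathfrak m_\xi^m\quad\text{for all }\xi\in\Xi\cap Y,\qquad \deg F+\frac{\log\|F\|}{\log B}\le mK.
\]
Here $\mathfrak m_\xi$ is the maximal ideal of $\mathcal O_{Y,\xi}$, and $F$ is dehomogenised at $\xi$.

\begin{lemma}\label{count}
Let $\dim Y=s$. Suppose, for $1\le l\le s$, that every subscheme of $Y$ of dimension $l$ which meets $\Xi$ has a cut of cost $K_l$. Then
\[
\sum_{\xi\in\Xi\cap Y}\log p_\xi\le K_1\cdots K_s\,\theta(Y).
\]
\end{lemma}

\begin{proof}
We prove this with each $\xi$ weighted by the Hilbert--Samuel multiplicity $\mu_\xi(Y)\ge1$, using induction on $s$. The case $s=0$ is clear. Otherwise we may assume that $Y$ meets $\Xi$, and we take a cut $F$ with divisor $\sum n_iY_i$. By \cite[Thms.~14.7 and 14.9]{Ma}, the multiplicity of $\mathcal O_{Y,\xi}/(F)$ equals $\sum n_i\mu_\xi(Y_i)$ and is at least $m\mu_\xi(Y)$. It remains to apply the induction hypothesis to each $Y_i$ and to use \eqref{bez}.
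\end{proof}

\begin{lemma}\label{triv}
If $p_\xi\le P$ for all $\xi\in\Xi$, then every $Y$ of positive dimension which meets $\Xi$ has a cut of cost $O(P)$.
\end{lemma}

\begin{proof}
If $Y$ is horizontal we take the constant $\prod_{p\le P}p$. If $Y$ lies over $p$ we take one of the forms $X_i^pX_j-X_iX_j^p$, which have only finitely many common zeros modulo $p$.
\end{proof}

\section{The geometric sieve for quadrics: Clifford lattices}\label{s:cl}

In Sections \ref{s:cl}--\ref{s:small} the form $Q=a_0X_0^2+\dots+a_nX_n^2$ is integral and non-singular, with $n\ge3$ and $w\ge1$. Implied constants may depend on $Q$. We write $\cX\subset\PP^n_\ZZ$ for the scheme $Q=0$ and $\langle\x,\y\rangle=Q(\x+\y)-Q(\x)-Q(\y)$. All primes are assumed not to divide $\Delta=2^{n+1}|a_0\cdots a_n|$. A \emph{zero} is a non-zero vector on which $Q$ vanishes, and it lies in $\ZZ^{n+1}$ unless we say otherwise.

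Norms $|\cdot|$ are Euclidean, and quotient lattices carry the quotient norm. We use the basic geometry of numbers \cite{Ca} freely. In particular, a lattice with successive minima $\lambda_i$ has determinant $\asymp\prod\lambda_i$, has a \emph{reduced} basis with lengths $\asymp\lambda_i$, and has
\begin{equation}\label{ball}
\asymp\prod(1+R/\lambda_i)
\end{equation}
points of length at most $R$. A primitive sublattice of $\ZZ^m$ and its orthogonal complement under a fixed non-singular integral form have comparable determinants.

Let $\cC$ be the Clifford algebra of $Q$ over $\ZZ$; see \cite[Ch.~V]{L}. It contains $\ZZ^{n+1}$, and
\begin{equation}\label{cl}
\z^2=Q(\z),\qquad \y\z+\z\y=\langle\y,\z\rangle.
\end{equation}
The standard monomial basis identifies $\cC$ with $\ZZ^{2h}$, where $h=2^n$, and we have $|uu'|\ll|u||u'|$. Let $u\mapsto\tilde u$ reverse the order of products, and let $\beta(u,u')$ be the constant coefficient of $\tilde uu'$. This form is diagonal and non-singular, and $\beta(au,u')=\beta(u,\tilde au')$.

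Suppose that $\z$ is a zero over a field $K$ in which $\Delta\ne0$. Choose $\y$ with $\langle\y,\z\rangle=1$. If $\z u=0$ then $u=\z\y u$. Hence the kernel of left multiplication by $\z$ on $\cC_K$ equals its image $\z\cC_K$, and has dimension $h$.

To a primitive zero $\x$ we attach the lattices
\[
L_\x=(\x^\perp\cap\ZZ^{n+1})/\ZZ\x,\qquad\Lambda_\x=\{u\in\cC:\x u=0\},
\]
with successive minima $\nu_1\le\dots\le\nu_{n-1}$ and $\lambda_1\le\dots\le\lambda_h$ respectively. We put $t(\x)=\lambda_1^2\ge1$, and give $t$ the same value on multiples of $\x$. For the rest of this section $\x$ is primitive, $B/2<|\x|\le B$, and
\[
E_l=B\max(1,\nu_l^{-1}).
\]
Let $\vv_1,\dots,\vv_{n-1}\in\ZZ^{n+1}$ lift a reduced basis of $L_\x$.

\begin{lemma}\label{min}
We have $\nu_l\nu_{n-l}\asymp1$ for each $l$, and $\nu_1\gg1$ if $w=1$. Moreover
\[
\det\Lambda_\x\ll B^{h/2},\qquad t(\x)\prod_{l}(E_l/B)\ll B,
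\]
and the first minimum of $\cC/\Lambda_\x$ is $\gg t(\x)^{1/2}/B$.
\end{lemma}

\begin{proof}
The form $\langle\,,\rangle$ is integral and non-singular on $L_\x$, and $\langle\vv_i,\vv_j\rangle\ll\nu_i\nu_j$. Its matrix has no $l\times(n-l)$ block of zeros, so $\nu_l\nu_{n-l}\gg1$. Since $\det L_\x\asymp1$, the reverse inequalities follow. If $w=1$ then $Q(\vv_1)\ne0$, whence $\nu_1\gg1$.

Suppose that $Q$ vanishes on the span of $\x,\vv_1,\dots,\vv_i$, and let $\omega=\x\vv_1\cdots\vv_i\ne0$. This is unchanged when real multiples of $\x$ are added to the $\vv_j$, so $|\omega|\ll B\nu_1\cdots\nu_i$. Let $\Lambda=\cC\cap\omega\cC_\QQ\subset\Lambda_\x$ have rank $g$, and let $U=\{u\in\cC:\omega u=0\}$. Since $\tilde\omega=\pm\omega$, these are orthogonal complements under $\beta$, so $\det U\asymp\det\Lambda$. Multiplication by $\omega$ embeds $\cC/U$ in $\Lambda$ with finite index, giving $\det\Lambda\ll|\omega|^g/\det U$. Thus $\det\Lambda\ll|\omega|^{g/2}$, and so $t(\x)\ll|\omega|$. The choice $i=0$ bounds $\det\Lambda_\x$. To bound $t(\x)$ we let $i$ be the number of $\nu_l$ below a small constant, which is permissible by integrality.

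Finally, if $u\in\cC\setminus\Lambda_\x$ then $\x u$ is a non-zero element of $\Lambda_\x$, and its length is $O(B)$ times that of $u$ in the quotient.
\end{proof}

Let $\cA(R)=\{u\in\cC:|u|\le R\}$. Counting fibres by \eqref{ball}, we see that
\begin{equation}\label{image}
\#\,\x\cA(R)\asymp R^{2h}\prod_i(1+R/\lambda_i)^{-1}\qquad(R\ge1).
\end{equation}

\begin{lemma}\label{class}
Let $T\ge1$ and $p\ge B/T$. The number of primitive zeros $\y$ with $|\y|\le B$ which have the same image as $\x$ in $\PP^n(\FF_p)$ is $O(T^2\prod_l(1+E_l/p))$.
\end{lemma}

\begin{proof}
Write $\y=a\x+p\vv$ with $p\nmid a$. From $Q(\y)=0$ we get $p\mid\langle\x,\vv\rangle$. The image of $\vv$ in $\ZZ^{n+1}/\ZZ\x$ has length at most $B/p$. Hence $\langle\x,\vv\rangle\ll T^2p$, and this image lies in one of $O(T^2)$ cosets of $L_\x$. Each coset offers $O(\prod_l(1+B/(p\nu_l)))$ possibilities, and each of these gives $O(1)$ vectors $\y$.
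\end{proof}

\section{The geometric sieve for quadrics: auxiliary forms}

Let $B\ge2$, $1\le T\le B$ and $\tau\ge1$, and let $C_0$ be a large constant. We consider pairs $(\x,p)$ in which $\x$ is a primitive zero and
\begin{equation}\label{pairs}
B/2<|\x|\le B,\qquad\tau\le t(\x)<2\tau,\qquad p\ge\max(B/T,C_0\tau).
\end{equation}
The \emph{shape} of $\x$ is the list of the integer parts of the numbers $\log_2\nu_l$ and $\log_2\lambda_i$. In this section $\cS$ is a finite non-empty set of such pairs, all of one shape, and $\Xi$ is the set of points $\x\bmod p$. The numbers $E_l$ vary by at most a factor $2$ over $\cS$, and we fix one set of values. Note that $\tau\ll B$ and $E_l\ll B^2/\tau$, by Lemma \ref{min}.

Let $Y\subset\cX$ be a subscheme meeting $\Xi$, and let $\z$ be a coordinate vector of its generic point. For a finite set $\cA\subset\cC$, let $\mathbf M_{\cA,d}(\mathbf X)$ be the matrix whose row indexed by $u\in\cA$ lists the monomials of degree at most $d$ in the $2h$ coordinates of $\mathbf Xu$. The rank of $\mathbf M_{\cA,d}(\z)$ is the number of independent conditions that $\z\cA$ imposes on polynomials of degree at most $d$.

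\begin{lemma}\label{minor}
Suppose that $d\ge1$ and the elements of $\cA$ have size $B^{O(1)}$. If $\mathbf M_{\cA,d}(\z)$ has rank at least $\rho$, and $\#\,\x\cA\le\rho/2$ for all $(\x,p)\in\cS$, then $Y$ has a cut of cost $O(d)$.
\end{lemma}

\begin{proof}
Let $F$ be a $\rho\times\rho$ minor with $F(\z)\ne0$. Each column is homogeneous, so $F$ is a form of degree at most $\rho d$, and $\log\|F\|\ll\rho d\log B$. At $\xi\in\Xi$ the matrix has at most $\rho/2$ distinct rows. After subtracting rows from one another we obtain at least $\rho/2$ rows with entries in $\mathfrak m_\xi$. We may therefore take $m=\lceil\rho/2\rceil$.
\end{proof}

We shall bound the rank from below in two ways. The first is by degenerating $\z$ to a point of $\Xi$.

\begin{lemma}\label{local}
There is a constant $C_1$ with the following property. Suppose that $1\le l=\dim Y\le n-1$, and that $Y$ contains $\xi=\x\bmod p$ but not $\x$, for some $(\x,p)\in\cS$ with $p\ge C_1E_l$. Then $Y$ has a cut of cost $O(E_l)$.
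\end{lemma}

\begin{proof}
Let $u_0$ be a shortest vector of $\Lambda_\x$, which is primitive in $\cC$. The elements $u_0,\vv_1u_0,\dots,\vv_{n-l}u_0$ lie in $\Lambda_\x$. They have length $O(\tau^{1/2}E_l/B)$, since $|\vv_ju_0|\ll\nu_j|u_0|$ and $\nu_{n-l}\ll\nu_l^{-1}$. If $\z$ annihilated them all, then \eqref{cl} would give
\[
\langle\z,\x\rangle=\langle\z,\vv_1\rangle=\dots=\langle\z,\vv_{n-l}\rangle=0.
\]
These equations are independent modulo $p$, and define a copy of $\PP^{l-1}$ over $\ZZ_{(p)}$ which contains $\x$. It has dimension $l$, so it would equal $Y\otimes\ZZ_{(p)}$, contrary to assumption. Hence one of our elements, $u$ say, has $\z u\ne0$.

Put $R=J|u|$, for a positive integer $J$. Choose $b_1,\dots,b_m\in\cA(R)$ so that the $\x b_i$ are the distinct elements of $\x\cA(R)$. By \eqref{image} we have $\#\,\x'\cA(2R)\ll m$ for every $\x'$ of the same shape, uniformly in $R$. We fix $J\ll1$ so that this number is at most $Jm/2$. By Lemma \ref{minor}, it is enough to show that the points
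\[
\z(b_i+ju)\qquad(1\le i\le m,\ 0\le j<J)
\]
impose $Jm$ independent conditions on polynomials of some degree $O(E_l)$.

By Lemma \ref{min}, the dual of $\cC/\Lambda_\x$ has a basis $\phi_1,\dots,\phi_h$ with norms $O(B/\tau^{1/2})$. The vectors $(\phi_a(b_i))_a$ are therefore distinct points of $\ZZ^h\cap[-G,G]^h$, with $G\ll E_l$. We take $C_1$ so large that $p>2G+J$. Choose $\y\in\ZZ_{(p)}^{n+1}$ with $\langle\x,\y\rangle=1$, and let $\ell_a(b)=\phi_a(\y b)$. Then $\ell_a(\x b)=\phi_a(b)$, by \eqref{cl}. Taking products of factors $\ell_a-q$ with $|q|\le G$, we obtain polynomials $g_i$ over $\ZZ_{(p)}$, of degree at most $2hG$, such that $g_i(\x b_i)$ is a unit and $g_i(\x b_{i'})=0$ for $i'\ne i$.

Let $(V,\mathfrak m)$ be a valuation ring of the function field of $Y$ which dominates $\mathcal O_{Y,\xi}$. Scale $\z$ so that $\z\equiv\x\bmod\mathfrak m$. Then $\z u=\epsilon v$, where $0\ne\epsilon\in\mathfrak m$ and $v\in\cC_V$ has some coordinate $\psi(v)$ equal to $1$. For a polynomial $f$ over $V$ set
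\[
\Phi_{ij}(f)=\epsilon^{-j}\sum_{a=0}^j(-1)^{j-a}\binom ja f(\z b_i+a\epsilon v).
\]
This lies in $V$, and modulo $\mathfrak m$ it is the $j$th derivative of $f$ at $\x b_i$ in the direction $v$. Now let $f_{ij}=g_i^J(\psi-\psi(\x b_i))^j$. Then $\Phi_{ij}(f_{ij})$ is a unit, while $\Phi_{i'j'}(f_{ij})\in\mathfrak m$ if $i'\ne i$ or $j'<j$. The $\Phi_{ij}$ are thus independent on polynomials of degree at most $(2hG+1)J$, as required.
\end{proof}

The second method gives a cheaper cut when $\tau$ is small. It depends on the following zero estimate.

\begin{lemma}\label{zero}
Let $R$ be a positive integer, and let $K$ be an algebraically closed field of characteristic $0$ or $p>R^2$, with prime field $K_0$. Let $\z$ be a zero over $K$. Suppose that a non-zero polynomial $f$ on $\z\cC_K$, of degree at most $R^2$, vanishes on $\z\{0,\dots,hR\}^{2h}$. Then there is a subspace $U\subset\cC_{K_0}$ with
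\[
\gamma:=\dim U-2\dim\z U_K>0.
\]
In characteristic $0$ we may also require that $\det(U\cap\cC)\ll R^\gamma$.
\end{lemma}

\begin{proof}
For $0\le j\le h$ let $\Sigma_j=\z\{0,\dots,jR\}^{2h}$, and let $V_j$ be the set of $v\in\z\cC_K$ such that $f$ vanishes on $v+\Sigma_j$. These sets are decreasing, non-empty and of dimension less than $h$. Hence some $V_j$ and $V_{j+1}$ have the same dimension, and share a component $V$ of that dimension. The set $\Omega=\{v:V+v\subset V_j\}$ contains $\Sigma_1$ and is defined by polynomials of degree at most $R^2$. For $v\in\Omega$ the set $V+v$ is a component of $V_j$. Thus $\Omega$ is a finite union of cosets of the identity component $W$ of the stabiliser of $V$. Here $a=\dim W<h$, and by B\'ezout's theorem there are at most $R^{2(h-a)}$ cosets.

We claim that $W$ is a linear subspace. This is clear in characteristic $0$. In characteristic $p$ we have $W\cong\mathbb G_{\rm a}^a$, by \cite[Thm.~3.4.7]{S}, so $W$ is parametrised by an expression $\sum_{i,j}v_{ij}t_i^{p^j}$. Distinct monomials of degree less than $p$ in the $t_i^{p^j}$ are distinct monomials in the $t_i$. The equations of $\Omega$ therefore vanish on the span of the $v_{ij}$. Since $W$ is a component of $\Omega$, it equals this span.

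Some coset of $W$ contains $\z u$ for more than $(R+1)^{2a}$ elements $u\in\{0,\dots,R\}^{2h}$. Let $U$ be the $K_0$-span of their differences, and let $m=\dim U$. A translate of $U$ contains at most $(R+1)^m$ points of the box, so $m>2a$, while $\z U\subset W$. In characteristic $0$ the minima of $U\cap\cC$ are $O(R)$, and \eqref{ball} gives $R^{2a}\ll R^m/\det(U\cap\cC)$.
\end{proof}

We call $Y$ \emph{isotropic} if its generic point lies in a linear space on the quadric which is defined over the prime field of the function field of $Y$. We call $Y$ \emph{maximal linear} if it is the closure of $\PP(I)$, where $I\subset\QQ^{n+1}$ has dimension $w$ and $Q|_I=0$.

\begin{lemma}\label{global}
If $Y$ is not isotropic, it has a cut of cost $O(\tau)$. If $Y$ is maximal linear and contains none of the $\x$ occurring in $\cS$, it has a cut of cost $O(T^w\tau)$.
\end{lemma}

\begin{proof}
Let $R=\lceil C\tau^{1/2}\rceil$, $\cA=\{0,\dots,hR\}^{2h}$ and $\rho=\binom{R^2+h}h\ge R^{2h}/h!$. By \eqref{image} we have $\#\,\x\cA\ll R^{2h}/C$, and we fix $C$ so that $\#\,\x\cA\le\rho/2$. We then take $C_0$ so large that $C_0\tau>R^2$. If $\mathbf M_{\cA,R^2}(\z)$ has rank $\rho$, then Lemma \ref{minor} gives a cut of cost $O(\tau)$. Otherwise Lemma \ref{zero} supplies a subspace $U$, with $K$ an algebraic closure of the function field of $Y$.

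The kernel of $\z$ on $U_K$ has dimension greater than $\frac12\dim U$, and so does that of each conjugate $\z'$ of $\z$ under $\operatorname{Aut}(K)$. Any two of these kernels meet non-trivially, so that any two conjugates are orthogonal, by \eqref{cl}. The span of the conjugates is defined over $K_0$. Hence $Y$ is isotropic, which proves the first assertion.

Now let $Y$ be maximal linear. Let $\sigma_1\z_1,\dots,\sigma_w\z_w$ be a reduced basis of $I\cap\ZZ^{n+1}$, with $|\z_i|=1$ and $\sigma_i\ge1$, and put $\sigma=\prod\sigma_i$. We shall show that the existence of $U$ forces $\sigma\ll\tau$. The $\z_i$ form a frame in a fixed compact set. So there are real zeros $\y_i\ll1$, orthogonal to one another, with $\langle\z_i,\y_j\rangle=\delta_{ij}$. The elements $\pi_i=\z_i\y_i$ are bounded commuting idempotents, and $\pi_i\cC_\RR$ is the kernel of $\z_i$. Put
\[
g=\prod_i\left(\sigma_i^{-1/2}\pi_i+\sigma_i^{1/2}(1-\pi_i)\right).
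\]
Conjugation by $g$ divides $\z_i$ by $\sigma_i$, multiplies $\y_i$ by $\sigma_i$, and fixes the orthogonal complement of these vectors. Thus $\Gamma=g\ZZ^{n+1}g^{-1}$ is a lattice of determinant $1$ on which $Q$ is integral, and $\Gamma\cap I_\RR=\bigoplus\ZZ\z_i$. A sufficiently short vector $\vv\in\Gamma$ has $Q(\vv)=\langle\vv,\z_i\rangle=0$. It lies in $I_\RR$ by maximality, and so vanishes. Hence $\Gamma$ has a bounded basis, and therefore so does $g\cC g^{-1}$.

It follows that the lattice $g\cC$, which has determinant $1$, has first minimum $\gg1$. Indeed, a shortest vector $u$ may be taken even or odd. Since $\cC_\RR$ is simple as a graded algebra \cite[Thm.~V.2.1]{L}, it is spanned by the products $bub'$, with $b$ and $b'$ in bounded bases of $g\cC g^{-1}$ and $\cC$. These products lie in $g\cC$ and have length $O(|u|)$.

Let $m=\dim U$. By specialisation, $U_\RR\cap\pi_i\cC_\RR$ has dimension at least $(m+\gamma)/2$ for every $i$. We decompose $\cC_\RR$ into joint eigenspaces for the $\pi_i$, and $\bigwedge^m\cC_\RR$ accordingly; all the projections are bounded. On each component of the line $\bigwedge^mU$, the element $g$ then acts by a scalar which is at most $\sigma^{-\gamma/2}$. Therefore
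\[
1\ll\det g(U\cap\cC)\ll\sigma^{-\gamma/2}R^\gamma,
\]
and $\sigma\ll\tau$, as claimed.

We can now write down a cut directly. Suppose that $(\x,p)\in\cS$ and $\x\equiv\y\bmod p$, with $\y\in I\cap\ZZ^{n+1}$. Then $\phi=p^{-1}\langle\x,\cdot\rangle$ is an integral functional on $I\cap\ZZ^{n+1}$ of norm $O(T)$. It is non-zero, because $I$ is maximal and $\x\notin I$. Moreover $p\mid\phi(\y)$, because $\langle\x,\y\rangle=-Q(\x-\y)$. There are $O(T^w\sigma)$ non-zero integral functionals of norm $O(T)$, and each extends to an integral linear form with coefficients $B^{O(1)}$. Their product is the required cut.
\end{proof}

\section{The geometric sieve for quadrics: large primes}

Given a subscheme $Y\subset\cX$, we call $(\x,p)$ a \emph{$Y$-pair} if $\x$ is a primitive zero not lying on $Y$, while $\x\bmod p$ lies on $Y$. The following estimate is uniform in $Y$, and we shall need it for vertical as well as horizontal subschemes.

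\begin{prop}\label{large}
Suppose that $Y$ is not isotropic and has dimension $s\ge1$. Then the $Y$-pairs satisfying \eqref{pairs} have
\[
\sum\log p\ll T^cB^s\log^c(2+B/\tau)\,\theta(Y).
\]
If $w=1$ or $s>(n+1)/2$, the right hand side may be multiplied by $\tau/B$.
\end{prop}

\begin{proof}
Lemma \ref{min} gives $\tau/B\ll\nu_l\ll B/\tau$ and $1\le\lambda_i/\tau^{1/2}\ll(B/\tau)^{h/2}$. Hence there are $O(\log^c(2+B/\tau))$ shapes, and we fix one of them. We divide the primes into ranges $P\le p<2P$ with $B/T\le P<C_1E_1$, together with a final range $p\ge P=C_1E_1$. There are $O(T\log(2+B/\tau))$ ranges, and we let $\cS$ be the set of $Y$-pairs in one of them.

By Lemma \ref{global}, $Y$ has a cut of cost $O(\tau)$. A subscheme of $Y$ of dimension $1\le l<s$ which meets $\Xi$ has a cut of cost $O(\min(P,E_l))$. This follows from Lemma \ref{local} if $P\ge C_1E_l$, and from Lemma \ref{triv} otherwise. Lemmas \ref{count} and \ref{class} now give
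\[
\sum_\cS\log p\ll\theta(Y)\,\tau\prod_{l<s}\min(P,E_l)\cdot T^2\prod_{l\le n-1}(1+E_l/P).
\]
We have $\min(P,E_l)(1+E_l/P)\le2E_l$ and $1+E_l/P\ll TE_l/B$. Thus
\begin{equation}\label{prod}
\sum_\cS\log p\ll\theta(Y)\,T^c\tau B^{s-1}\prod_l(E_l/B),
\end{equation}
and the first assertion follows from Lemma \ref{min}.

If $w=1$ the last product is $O(1)$, which gives the additional saving. Suppose that $s>(n+1)/2$. Over any field, a subspace on which $Q$ vanishes has dimension at most $s-1$. Hence a subscheme of $Y$ of dimension $s-1$ which meets $\Xi$ is either non-isotropic or maximal linear. By Lemma \ref{global} we may replace the cost $\min(P,E_{s-1})$ by $T^w\tau$. This replaces $\tau B^{s-1}$ in \eqref{prod} by $\tau^2B^{s-2}$.
\end{proof}

On taking $T=1$ and summing over dyadic ranges for $|\x|$ and $t(\x)$, we deduce the following.

\begin{cor}\label{cor}
There is a constant $C_2$ such that, for $Y$ as above, the $Y$-pairs with $|\x|\le B$, $p\ge C_2B$ and $t(\x)\ge\tau_0\ge1$ have
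\[
\sum\log p\ll B^s\log^c(2+B/\tau_0)\,\theta(Y).
\]
One may take $c=0$ if $w=1$ or $s>(n+1)/2$.
\end{cor}

\section{The geometric sieve for quadrics: small primes}\label{s:small}

In this section we assume that $n\ge4$, or else that $n=3$ and $w=1$.

\begin{lemma}\label{theta}
Let $\Gamma\subset\QQ^{n+1}$ be a lattice of full rank and determinant $1$ on which $Q$ is integral. Let $\Gamma(\rho)$ be the number of its vectors of length at most $\rho$. For $T\ge1$, the number of zeros in $\Gamma$ of length at most $T$ is
\[
\ll T^{n-1}\left(\Gamma(T^{-1/2})+T^{-1/4}\Gamma(1)\right).
\]
If $w=1$, all but $O(T^{n-1})$ of them are multiples of a fixed shortest zero.
\end{lemma}

\begin{proof}
Suppose first that $w=1$. Non-proportional zeros $\vv,\vv'\in\Gamma$ satisfy
\[
1\le|\langle\vv,\vv'\rangle|=|\vv||\vv'|\,\bigl|Q(\vv/|\vv|-\vv'/|\vv'|)\bigr|.
\]
Thus the directions of the zeros of length at most $T$ are $\gg T^{-1}$ apart on a compact manifold of dimension $n-1$, and there are $O(T^{n-1})$ primitive ones. Moreover every zero not proportional to the shortest has length $\gg1$. Summing over multiples proves the last assertion. The shortest zero has $O(T\,\Gamma(1))$ multiples to be counted, which is satisfactory.

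Now suppose that $m=n+1\ge5$. With $\|\vv\|^2=\sum|a_i|v_i^2$, the number of zeros is $O(\int_0^1|S(\alpha)|\,d\alpha)$, where
\[
S(\alpha)=\sum_{\vv\in\Gamma}\exp\left(2\pi i\alpha Q(\vv)-2\pi\|\vv\|^2/T^2\right).
\]
Write $\alpha=a/q+\vartheta$ with $(a,q)=1$, $q\le T$ and $|\vartheta|\le1/(qT)$, and set $\rho=qT|T^{-2}+i\vartheta|\in[T^{-1},2]$. The dual $\Gamma^*$ of $\Gamma$ under $\langle\,,\rangle$ contains $\Gamma$ with index $\Delta$. We split the sum into classes modulo $q\Gamma$ and apply Poisson summation. The Gauss sums that arise have modulus at most $(\Delta q^m)^{1/2}$, and on evaluating the Gaussian integrals we find that
\[
S(\alpha)\ll(T/\rho)^{m/2}\sum_{\vv\in\Gamma^*}\exp(-2\pi\|\vv\|^2/\rho^2)\ll(T/\rho)^{m/2}\,\Gamma(\rho).
\]
The last step uses \eqref{ball} and $\Delta\Gamma^*\subset\Gamma$. If $\rho\le\rho_0$ then $q\le\rho_0T$ and $|\vartheta|\le\rho_0/(qT)$, so these $\alpha$ have measure $O(\rho_0^2)$. The integral is therefore
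\[
\ll T^{n-1}\sum_\rho(T\rho)^{2-m/2}\,\Gamma(\rho),
\]
summed over dyadic $\rho\in[T^{-1},2]$. Since $2-m/2\le-1/2$, the lemma follows on dividing the range at $T^{-1/2}$.
\end{proof}

Given $\xi\in\cX(\FF_p)$, choose a lift $\x_0\in\ZZ^{n+1}$ with $p^2\mid Q(\x_0)$, and put
\[
\Gamma_\xi=\{ap^{-1}\x_0+\vv:\ a\in\ZZ,\ \vv\in\ZZ^{n+1},\ p\mid\langle\x_0,\vv\rangle\}.
\]
This lattice satisfies the hypotheses of Lemma \ref{theta}. It contains $p^{-1}\x$ for every zero $\x$ which is not divisible by $p$ and reduces to $\xi$. Conversely, every sufficiently short non-zero vector of $\Gamma_\xi$ arises in this way.

Let $Z\subset X$ be irreducible over $\QQ$, of dimension $s-1$, and allow implied constants to depend on $Z$. Let $N_p(B)$ be the number of zeros $\x$ with $|\x|\le B$ and $p\nmid\x$ which reduce into $Z_p$. Let $N_p^*(B)$ count those which do not lie on $Z$.

\begin{prop}\label{small}
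Let $s\ge w$, let $P\le B/2$ be sufficiently large, and put $T=B/P$.
\begin{enumerate}
\item We have
\[
\sum_{P<p\le2P}N_p^*(B)\ll\frac{T^{n-1}P^s}{\log P}\left(1+T^{-1/4}(\log B)^c\right).
\]
If $s>w$ the same holds for $N_p(B)$.
\item If $s>(n+1)/2$ then
\[
\sum_{P<p\le2P}N_p^*(B)\ll\frac{T^{n-1}P^s}{\log P}+P^s.
\]
If $s-1>(n+1)/2$ the same holds for $N_p(B)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N_p(B;\tau)$ be the part of $N_p(B)$ with $t(\x)\ge\tau$. Suppose that zeros $\x$ and $\y$ have the same reduction, with $|\x|\le B$, and let $0\ne u\in\cC$ satisfy $\y u=0$. Then $p^{-1}\x u\in\cC$, and either this element or $u$ is a non-zero element annihilated by $\x$. Hence $t(\x)\ll T^2t(\y)$.

We apply Lemma \ref{theta} to $\Gamma_\xi$, for each of the $O(P^{s-1})$ points $\xi\in Z_p(\FF_p)$ which contribute to $N_p(B;\tau_1)$. Let $\eta>0$ be a small constant. Since $\Gamma_\xi(\rho)\ll\Gamma_\xi(\eta\rho/2)$, we obtain
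\begin{equation}\label{desc}
N_p(B;\tau_1)\ll T^{n-1}\left(P^{s-1}+N_p(\eta PT^{-1/2};\tau_0)+T^{-1/4}N_p(\eta P;\tau_0)\right),
\end{equation}
where $\tau_0=\max(1,\eta\tau_1/T^2)$. On the right $p$ is large compared with the height, so Corollary \ref{cor} is available. There are three cases.

\smallskip
\emph{Case 1: the geometric components of $Z$ lie in no linear space on $X_{\overline\QQ}$.} Then $s\ge2$, and each component contains two non-orthogonal points. For large $p$ the components remain irreducible and the points remain non-orthogonal. Thus $Z_p$ has $O(1)$ components $Y$, each non-isotropic of dimension $s-1$, with $\theta(Y)\ll\log p$. Applying Corollary \ref{cor} and summing over multiples, we get
\[
N_p(B';\tau_0)\ll B'P^{s-2}\log^c(2+P/\tau_0)\qquad(B'\le\eta P).
\]
Here we have used that a primitive zero with $t\ge\tau_0$ has length $\gg\tau_0$. Hence
\begin{equation}\label{case1}
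N_p(B;\tau_1)\ll T^{n-1}P^{s-1}\left(1+T^{-1/4}\log^c(2+P/\tau_0)\right),
\end{equation}
with $c=0$ if $s-1>(n+1)/2$. Taking $\tau_1=1$ gives (1) in this case.

The hypothesis of (2) always places us in Case 1, and \eqref{case1} gives the last assertion of (2). For the first assertion we take $\tau_1=B/T^A$, with $A$ a large constant. Then \eqref{case1} gives $N_p(B;\tau_1)\ll T^{n-1}P^{s-1}$. For zeros with $t(\x)<\tau_1$ we apply the stronger form of Proposition \ref{large} to $\cZ$. This is permissible since $P\ge C_0\tau_1$, and we have $\theta(\cZ)\ll\log B\ll T\log P$. Summing over dyadic $B'\ll B$ and $\tau\ll\min(B',\tau_1)$, and allowing for multiples, we obtain a contribution
\[
\ll T^c\sum_{B',\tau}\frac B{B'}\,\tau B'^{\,s-1}\log^c(2+B'/\tau)\ll T^cB^{s-1/2}\tau_1^{1/2}.
\]
This is $O(P^s)$ if $A$ is large enough, and (2) follows.

\smallskip
\emph{Case 2: we are not in Case 1, and $Z$ is not a linear space.} Since $s\ge w$, the scheme $\cZ$ is not isotropic. If $Z$ were geometrically irreducible its span would be a rational linear space on $X$, so $Z$ is geometrically reducible. Its rational points then lie in a subset of smaller dimension. They give $O(B'^{\,s-1})$ zeros of length at most $B'$, and none if $s=1$. Treating the other zeros by Corollary \ref{cor} with $Y=\cZ$, we find that
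\[
\sum_{P<p\le2P}N_p(B')\ll B'P^{s-1}(\log P)^c\qquad(B'\le\eta P).
\]
Now (1) follows from \eqref{desc} with $\tau_1=1$.

\smallskip
\emph{Case 3: $Z$ is a linear space.} Then $s=w$, and we show that $N_p^*(B)\ll T^{n-1}P^{w-1}$. If $w=1$ this follows from the last part of Lemma \ref{theta}, since for large $p$ the point $Z$ provides the shortest zero of $\Gamma_\xi$.

If $w\ge2$, a rational change of variables brings $Q$ to the form $\y\cdot\y'+Q_0(\y'')$, with $Q_0$ integral, diagonal and anisotropic, and $Z$ to $\y'=\y''=\mathbf0$. Zeros not on $Z$ have $\y'\ne\mathbf0$. We write $\y'=pg\mathbf a$ with $\mathbf a$ primitive, and $\y''=p\mathbf b$. The equation becomes $g\,\mathbf a\cdot\y=-pQ_0(\mathbf b)$, which has $O(B^{w-1}/|\mathbf a|)$ solutions $\y\ll B$. Summing over $\mathbf a\ll T/g$ gives
\[
N_p^*(B)\ll(BT)^{w-1}\sum_{g\ll T}g^{1-w}\,\#\{\mathbf b\ll T:g\mid pQ_0(\mathbf b)\}.
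\]
We need the sum to be $O(T^{n+1-2w})$, which is clear if $w\ge3$. If $w=2$ then $Q_0$ has $n-3\ge1$ variables. The congruence then holds for a proportion $O((g/(g,p))^{-1/3})$ of the $\mathbf b$, and this suffices.
\end{proof}

\section{Proof of Theorem \ref{T2}}

A rational change of variables alters heights by a bounded factor and affects reduction at only finitely many primes. We may therefore write $\x=(\x',\x'')\in\ZZ^r\times\ZZ^\kappa$, where $\kappa=n+1-r$, and suppose that the form is $Q'(\x')$ with $Q'$ diagonal and non-singular. Let $X'\subset\PP^{r-1}$ be the quadric $Q'=0$, let $w'=w-\kappa$ be its Witt index, and put $s=n-k$.

If $w'=0$ then $X$ has only $O(B^w)$ points of height at most $B$, and there is nothing to prove. Otherwise the hypothesis $w\le s$ gives $r\ge k+1+w'$, so that Section \ref{s:small} applies to $Q'$. By Lemma \ref{theta}, $X$ has $O(B^{n-1})$ points of height at most $B$. We may thus assume that $M$ is large, which disposes of the finitely many exceptional primes. By passing to components and enlarging them, we may also assume that $Z$ is irreducible of dimension $s-1$. We discard the $O(B^s)$ points on $Z$.

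Consider first the primes $p\ge C_3B$, for a large constant $C_3$. If $Z$ is linear they contribute nothing. Otherwise we regard $X$ as the section $\y=\mathbf0$ of the non-singular quadric $Q'(\x')+\x''\cdot\y=0$. This form has $r+2\kappa$ variables and Witt index $w$, and $\cZ$ is not isotropic since $s\ge w$. After diagonalising, we apply Corollary \ref{cor} with $\theta(\cZ)\ll\log B$, and obtain $O(B^s(\log B)^c)$ points. Here $c=0$ if $w=1$ or $s>r/2+\kappa$, and the latter condition is equivalent to $r\ge2k+3$.

On enlarging $B$ by a constant factor, it remains to treat the dyadic ranges $P<p\le2P$ with $M\le P\le B/2$. Put $T=B/P$, and note that
\begin{equation}\label{main}
\sum_P\frac{T^{n-1}P^s}{\log P}=\sum_P\frac{B^{n-1}}{P^{k-1}\log P}\ll\frac{B^{n-1}}{M^{k-1}\log M}.
\end{equation}
If $w=1$ then $\kappa=0$. By Lemma \ref{theta} each point of $Z_p(\FF_p)$ is then the reduction of $O(T^{n-1})$ primitive zeros, and \eqref{main} completes the proof.

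In general we discard the $O(B^\kappa)$ points with $\x'=\mathbf0$. For each $p$ there are $O((B/p)^{r-2}B^\kappa)$ further points with $p\mid\x'$, which is satisfactory since $r-2\ge k$. Now project the affine cone over $Z$ to the $\x'$-coordinates. For $0\le j\le\kappa$, the points of $X'$ over which the fibre has dimension $j$ lie in a closed set $Z^{(j)}\subset X'$ of pure dimension $s_j-1$, where
\[
s_j=\min(s-j,r-1).
\]
Since fibre dimension is constructible, this remains true modulo all large $p$. A fibre of dimension $j$ has $O(p^j)$ points over $\FF_p$, and so allows $O(P^jT^\kappa)$ choices of $\x''$.

We discard the $O(B^s)$ points with $\x'$ on $Z^{(\kappa)}$. We have $s_\kappa=s-\kappa\ge w'$, and $s_j>s_\kappa$ for $j<\kappa$. We may therefore apply Proposition \ref{small}(1) to the components of each $Z^{(j)}$, using $N_p^*$ when $j=\kappa$ and $N_p$ otherwise. Since $P^jT^\kappa\cdot T^{r-2}P^{s_j}\le T^{n-1}P^s$, the range $P<p\le2P$ contributes
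\[
\ll\frac{T^{n-1}P^s}{\log P}\left(1+T^{-1/4}(\log B)^c\right).
\]
The terms with $T\ge(\log B)^{4c}$ are covered by \eqref{main}. As $T^{n-1}P^s=T^{k-1}B^s$, the others contribute $O(B^s(\log B)^c)$, for a new value of $c$.

Finally, if $r\ge2k+3$ then $s_\kappa>r/2$, and we use Proposition \ref{small}(2) instead. The contribution of each range is then
\[
\ll\frac{T^{n-1}P^s}{\log P}+B^sT^{\kappa-s}.
\]
Since $s>\kappa$, the last terms sum to $O(B^s)$. This completes the proof.

\section{Proof of Theorem \ref{T3}: lower bounds}

Put $s=n-k$. If $w>s$ then $X$ contains a rational linear space $\PP^s$, and we take $Z$ to be a coordinate hyperplane in it. Points for which that coordinate is a prime in $(\delta B,2\delta B]$, while the other coordinates lie in $[1,\delta B]$, give part (1).

For part (2) we may suppose that the form is
\[
X_0X_1+X_2X_3+Q_1(X_4,\dots,X_n),
\]
with $Q_1$ integral. It is enough to construct points of height $O(B)$, and we take $Z=Z_1\cup Z_2$ with one set for each term. If $a,b$ are coprime and $|(a,b)|\asymp U\le B$, then for any integer $m\ll BU$ the equation $ax_0+bx_2=m$ has $\gg B/U$ solutions of size $O(B)$. We use this repeatedly.

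For the first term we may assume that $M$ is large and $M\le B/2$. If $k\le n-3$, let $Z_1$ be given by the vanishing of the last $k$ coordinates. By inclusion--exclusion, a proportion $\gg M^{1-k}/\log M$ of the vectors $(x_4,\dots,x_n)\in[1,B]^{n-3}$ have these coordinates divisible by a common prime in $(M,2M]$. Each such vector, with any coprime $x_1,x_3\asymp B$, extends to a point of $X$.

If $k=n-2$, let $Z_1$ be the line $X_1=X_3=X_4=\dots=X_n=0$. For $p\in(M,2M]$ take $(x_1,x_3,x_4,\dots,x_n)=p(a,b,\mathbf c)$, with $a,b\asymp B/p$ coprime and $\mathbf c\ll B/p$. The equation $ax_0+bx_2=-pQ_1(\mathbf c)$ has $\gg p$ solutions of size $O(B)$ which are not divisible by $p$. This gives $\gg B^{n-1}p^{-k}$ points for each $p$, and different primes give different points.

For the second term, let $Z_2$ be given by $X_1^2+X_3^2=0$ and the vanishing of the last $k-1$ coordinates. For large $U$ there are $\gg U^2$ coprime pairs $(a,b)$ such that $a^2+b^2$ lies in $(U^2/2,U^2]$ and has a prime factor exceeding $U^{3/2}$. To see this, take $a+ib=\varpi\mu$, where $\mu\in\ZZ[i]$ is primitive with $|\mu|^2\le U^{1/2}/2$, and $|\varpi|^2$ is prime. There are $\gg U^2/(|\mu|^2\log U)$ choices of $\varpi$ for each $\mu$, and $\sum|\mu|^{-2}\gg\log U$. We now take $U=B$ and $(x_1,x_3)=(a,b)$, set the last $k-1$ coordinates to zero, choose the other $s-2$ variables of $Q_1$ freely, and solve for $x_0,x_2$. This gives $\gg B^s$ points.

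If $w=s$, Witt's theorem allows us to assume that $Q_1$ vanishes when the last $k-1$ coordinates do. We may then take
\[
(x_0,x_1,x_2,x_3)=(d'b,\,da,\,-d'a,\,db),
\]
where $1\le d'\le d\le B^{1/4}$ are coprime and $(a,b)$ is as above with $U=B/d$. Each resulting point reduces into $Z_2$ modulo a prime exceeding $B^{9/8}$. Their number is
\[
\gg B^{s-2}\sum_{d\le B^{1/4}}\varphi(d)(B/d)^2\gg B^s\log B,
\]
which completes the proof of Theorem \ref{T3}.

\end{document}
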